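# A biased offset suffices: a short proof of the PTAS for maximum flow time in broadcast scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im and Sviridenko gave a deterministic $(1+\varepsilon)$-approximation for maximum flow time in broadcast scheduling, running in time $m^{O(1/\varepsilon^4)}$ on $m$ requests. Their key tool is a rounding scheme that correlates pages within groups. We show that no correlation is needed. Each page can be rounded independently, provided its random offset is set to $0$ with a small probability. One inequality then gives both the analysis and the derandomization. The proof is short, uses no outside result except that linear programs are solvable in polynomial time, and gives running time $m^{O(\varepsilon^{-2}\log(2/\varepsilon))}$.

## 1. Introduction

A server broadcasts at most one page in each slot $t=1,2,\dots$. There are $m\ge2$ requests $(p,r)$, each with a page $p$ and an integer release time $r\ge0$. A request is served by the first broadcast of $p$ in a slot $t>r$, and its *flow time* is $t-r$. One broadcast may serve many requests. We want to minimize the maximum flow time.

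**Previous results.** Bartal and Muthukrishnan [3] stated that First-In-First-Out is a 2-approximation. Chang, Erlebach, Gailis and Khuller [4] proved this and showed that the problem is NP-hard. The best known result is the deterministic approximation scheme of Im and Sviridenko [9, Theorem 1.1], with running time $m^{O(1/\varepsilon^4)}$. I know of no other proof of it. We prove their theorem with a better exponent.

> **Theorem 1.** For every $0<\varepsilon\le1$, there is a deterministic $(1+\varepsilon)$-approximation algorithm for maximum flow time in broadcast scheduling with running time $m^{O(\varepsilon^{-2}\log(2/\varepsilon))}$.

**The new idea.** The standard way to round a fractional broadcast schedule uses an independent uniform offset for each page [1, 2]. Over a long time interval the rounding errors of the pages add up like a random walk, and the backlog can far exceed the optimum. To prevent this, [9] colours an interval graph to form a few groups of pages, and rounds each group jointly.

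We keep the offsets independent, but set each one to $0$ with probability about $\varepsilon/4$. A zero offset rounds the page's total down. This gives the walk a negative drift that pays for its variance, however many pages contribute. The bias hurts only the few pages that are in progress when the interval begins.

**What becomes simpler.**

| In [9] | Here |
|---|---|
| Interval-graph colouring and group-based rounding | Independent rounding |
| Bernstein's inequality, then a second analysis with two families of pessimistic estimators | Inequality (3) and one potential function |
| Two dynamic programs, a rescaled instance with a conversion lemma, and a normal form for optimal schedules | One dynamic program on the original time axis |
| A three-case argument to bound the time horizon | One cut at long gaps |

**What is borrowed.** From [9] we keep the linear program, the splitting and counting of pages in §2.1, and the plan of using dynamic programming when the optimum is small. Rounding by offsets followed by a queue comes from [1, 2]. Derandomizing with an exponential potential is classical [10]. Non-uniform offsets have been used for a different purpose, to improve ratios for weighted completion time [7, 8].

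Section 2 is the complete proof of Theorem 1. The paper [9] also has a second, independent theorem, on throughput. The appendix gives a short proof of that theorem too, with a slightly better ratio.

## 2. Proof of Theorem 1

Intervals are sets of integers: $(s,t]=\{s+1,\dots,t\}$. By decreasing $\varepsilon$ by a factor of at most 2, assume that $1/\varepsilon$ is an integer.

### 2.1 Setup

Broadcasting the requested pages cyclically shows that the optimum is at most $m$. So the schedules we seek have flow times at most $2m$. Cut the instance wherever consecutive release times differ by at least $2m$. The parts can be solved separately, since their useful broadcasts cannot collide. After a shift of time, we may therefore assume that every release time satisfies
$$r+2m\le T:=2m^2 .$$

Let $L\le m$ be the optimum. We may assume that $L$ is known: try all $m$ values, stop any run that exceeds the time bound, and keep the best schedule found. The *window* of a request $(p,r)$ is $(r,r+L]$. A page is *alive* in a slot if that slot lies in the window of one of its requests.

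Cut each page's sequence of requests wherever consecutive release times differ by at least $L$, and treat the pieces as different pages. An optimal schedule never serves two pieces with one broadcast, so flow time $L$ is still achievable. Conversely, any schedule for the pieces is a schedule for the original pages, with no larger flow times. After this step, **the slots in which a page is alive form an interval**.

An optimal schedule serves all requests released at $k$ consecutive times within $k+L-1$ slots. Hence
$$\text{requests released at $k$ consecutive times ask for fewer than $k+L$ pages.}\tag{1}$$
Taking $k=L$ shows that **fewer than $2L$ pages are alive in any slot**.

### 2.2 A dynamic program

**Lemma 2.** *A schedule with maximum flow time at most $(1+\varepsilon)L$ can be found in time $(3/\varepsilon)^{O(L)}m^{O(1)}$.*

*Proof.* Give each request $(p,r)$ a *deadline*, namely $r+L$ rounded up to a multiple of $b=\lceil\varepsilon L\rceil$. This is at most $r+(1+\varepsilon)L\le T$. An optimal schedule meets all deadlines, and it suffices to find any schedule that does.

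A request is *waiting* at time $t$ if $r\le t$ and it has not been served in slots $1,\dots,t$. The *state* at time $t$ records, for each page with waiting requests, the earliest of their deadlines. The state is *legal* if all these deadlines exceed $t$. The state at time $0$ is given. The state at time $t-1$ and the broadcast in slot $t$ determine the state at time $t$. So we need a path through legal states at times $0,\dots,T$, which breadth-first search finds.

It remains to count states. In a legal state at time $t$, every waiting request was released in $(t-2L,t]$. By (1), the requests released in that interval ask for fewer than $3L$ pages. For each of these pages, the state records either nothing or one of the at most $2/\varepsilon$ multiples of $b$ in $(t,t+2L]$. So there are at most $(3/\varepsilon)^{3L}$ legal states at each time. ∎

### 2.3 Rounding with a biased offset

**Lemma 3.** *Given a rational $0<\delta\le1$, a schedule with maximum flow time at most $L+\Delta$, where*
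$$\Delta=2\delta L+\frac{4\ln T}{\delta},$$
*can be found in deterministic polynomial time.*

*Proof.* Write $x_p(I)=\sum_{t\in I}x_{p,t}$. By linear programming, find numbers $x_{p,t}\ge0$, equal to zero unless $p$ is alive in slot $t$, such that
$$\sum_p x_{p,t}\le1\ \text{ for every slot } t,\qquad x_p((r,r+L])\ge1\ \text{ for every request }(p,r).$$
An optimal schedule without useless broadcasts shows that such numbers exist. Put $y_p(t)=x_p((0,t])$ and $\beta=1+\delta$.

**The rounding.** Independently for each page $p$, choose
$$\alpha_p=\begin{cases}0&\text{with probability }\delta/\beta,\\ \text{uniform in }[0,1)&\text{with probability }1/\beta.\end{cases}$$
Place a *mark* for $p$ in each slot $t$ at which $\lfloor y_p(t)+\alpha_p\rfloor$ increases. The number of marks for $p$ in an interval $I=(s,t]$ is
$$N_p(I)=\lfloor y_p(t)+\alpha_p\rfloor-\lfloor y_p(s)+\alpha_p\rfloor. \tag{2}$$
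Whatever the offsets are, the window of each request contains a mark for its page. Let $N(I)=\sum_pN_p(I)$.

**The key inequality.** Fix $I=(s,t]$. Let $\chi_p=1$ if $p$ is alive in slot $s$, and $\chi_p=0$ otherwise. We claim that
$$\mathbb E\,\beta^{N_p(I)}\le\beta^{\,x_p(I)+\delta\chi_p}.\tag{3}$$

Write $x_p(I)=k+f$ with $k$ an integer and $0\le f<1$. By (2), $N_p(I)=k+1$ if the fractional part of $y_p(s)+\alpha_p$ is at least $1-f$, and $N_p(I)=k$ otherwise.

A uniform offset gives $k+1$ with probability $f$. The zero offset can give $k+1$ only if $y_p(s)>0$ and $f>0$. In that case $p$ is alive in some slot $\le s$ and in some slot $>s$, so it is alive in slot $s$. Thus $\Pr[N_p(I)=k+1]\le(f+\delta\chi_p)/\beta$, and
$$\mathbb E\,\beta^{N_p(I)}\le\beta^k\Big(1+\frac{\delta}{\beta}\,(f+\delta\chi_p)\Big)\le\beta^{\,k+f+\delta\chi_p}.$$
The last step uses $1+z\le e^z$ and $\delta/\beta\le\ln\beta$. This proves (3).

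**Choosing the offsets.** Multiply (3) over all pages. The offsets are independent, $\sum_p x_p(I)\le|I|$, and $\sum_p\chi_p<2L$. So the potential
$$\Phi=\sum_{\text{intervals }I\subseteq(0,T]}\beta^{\,N(I)-|I|}\qquad\text{satisfies}\qquad\mathbb E\,\Phi\le T^2\beta^{2\delta L}.$$

Fix the marks one page at a time, each time minimizing the conditional expectation of $\Phi$. This can be done exactly in polynomial time. Indeed, the marks of $p$ change only when $\alpha_p$ passes one of the points $-y_p(t)\bmod1$. So $p$ has at most $T+1$ possible sets of marks, with explicit rational probabilities. The conditional expectation of each term of $\Phi$ is a product over pages.

The conditional expectation never increases, so at the end $\Phi\le T^2\beta^{2\delta L}$. Each term of $\Phi$ obeys the same bound. Taking logarithms and using $\ln\beta\ge\delta/2$ gives
$$N(I)\le|I|+\Delta\qquad\text{for every interval } I\subseteq(0,T].\tag{4}$$

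**The schedule.** In each slot, append that slot's marks to a first-in-first-out queue. Then remove the first mark in the queue, if there is one, and broadcast its page.

Suppose a mark placed in slot $t$ is broadcast in slot $t'\ge t$. Let $s$ be the largest integer with $0\le s<t$ such that the queue is empty after $s$ slots. Every slot of $(s,t']$ broadcasts a mark placed in $(s,t]$. By (4), $t'-s\le t-s+\Delta$. So every mark is broadcast at most $\Delta$ slots late, and every flow time is at most $L+\Delta$. ∎

### 2.4 Conclusion

If $L\ge32\varepsilon^{-2}\ln T$, apply Lemma 3 with $\delta=\varepsilon/4$. Then $\Delta=\varepsilon L/2+16\varepsilon^{-1}\ln T\le\varepsilon L$.

Otherwise apply Lemma 2. Since $T=2m^2$, it takes time
$$(3/\varepsilon)^{O(\varepsilon^{-2}\log m)}\,m^{O(1)}=m^{O(\varepsilon^{-2}\log(2/\varepsilon))}.$$
This proves Theorem 1. ∎

## Appendix. The throughput theorem

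Now each request $\rho$ has its own window $W_\rho=(r_\rho,d_\rho]$ and a profit $w_\rho\ge0$. It is *served* if its page is broadcast in $W_\rho$. We want to maximize the total profit of the served requests.

Gandhi, Khuller, Parthasarathy and Srinivasan [6] obtained the ratio $3/4$. Im and Sviridenko [9, Theorem 1.3] gave a randomized algorithm with ratio $\frac12+\frac3{4e}-\varepsilon$, where $\frac12+\frac3{4e}<0.776$. The following statement implies theirs for every $\varepsilon$.

> **Theorem 4.** A randomized polynomial-time algorithm earns, in expectation, at least $0.78$ times the optimal profit.

We use the configuration LP and the two roundings of [9], with minor changes, and analyse them more simply. A factorization replaces their numerical case analysis. Reweighting the two roundings leaves enough slack to fix all parameters as absolute constants, so no separation oracle is needed. The polynomial has very large degree.

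We use one published result, also used in [9].

**Fair contention resolution** (Feige and Vondrák [5]). *Suppose players compete independently, with known probabilities that sum to at most 1. An efficient randomized rule selects one of the competitors, if there are any, so that each player wins with probability at least $1-1/e$ conditional on competing.*

*Proof of Theorem 4.* The window endpoints cut the relevant time range into at most $2m$ stretches of interchangeable slots. Keep at most $m$ slots of each, so that at most $2m^2$ slots remain.

Fix $\delta=10^{-3}$, $\beta=1+\delta$ and $\theta=e^{\delta(1-\delta)}/\beta<1$. Fix an integer $D\ge1$ with $\sum_{\ell>D}\theta^\ell\le\delta$.

Cut time into blocks of $K=2D/\delta$ slots, with a uniformly random shift. Discard a request if its window meets several blocks but has fewer than $D$ slots in the first or the last of them. Each request is discarded with probability at most $2D/K=\delta$. So the expected optimum of what remains is at least $1-\delta$ times the original optimum.

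**The LP.** For each block $B$, choose a distribution $\pi_B$ over the at most $m^K$ ways to fill $B$ with pages. Also choose numbers $z_{\rho,B}$ with
$$0\le z_{\rho,B}\le\Pr_{\pi_B}[\rho\text{ is served in }B],\qquad z_\rho:=\sum_Bz_{\rho,B}\le1 .$$
Maximize $\sum_\rho w_\rho z_\rho$. This is a relaxation of polynomial size.

Fix a request $\rho$ for page $p$, and write $z_\rho=u+a+c$ as follows. If $W_\rho$ lies in one block, then $u=z_\rho$ and $a=c=0$. Otherwise $u=0$, $a$ is the contribution of the first and last blocks meeting $W_\rho$, and $c$ is that of the *inner* blocks between them.

**Rounding A.** Sample each block independently from $\pi_B$. Then $\rho$ is served with probability at least
$$u+\tfrac34a+\tfrac12c.\tag{5}$$
This is clear if $W_\rho$ lies in one block. Otherwise the failure probability is at most
$$(1-a/2)^2e^{-c}\le\frac{(1-a/2)^2}{1+c}\le1-\tfrac34a-\tfrac12c,$$
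because
$$(1+c)\big(1-\tfrac34a-\tfrac12c\big)-(1-a/2)^2=\tfrac14(a+2c)(1-a-c)\ge0.$$

**Rounding B.** For $t\in B$, put $x_{q,t}=(1-\delta)\Pr_{\pi_B}[\text{slot $t$ carries page }q]$. Place marks as in (2), now with independent *uniform* offsets. An interval $I$ contains a mark for $q$ with probability $\min\{1,x_q(I)\}$.

In each slot that has marks, broadcast a winner chosen by fair contention resolution. Toss one fair coin to choose a direction, and sweep through the slots in that direction. Losing marks join a queue. Each slot without marks broadcasts a queued mark, if there is one.

Condition on $\alpha_p$, and suppose $p$ has a mark in slot $t\in W_\rho$. Call a direction *good* if the next $D$ slots from $t$ in that direction lie in $W_\rho$.

*Given a good direction, the mark fails to be broadcast in $W_\rho$ with probability at most $\delta$.* By symmetry, suppose the direction is forward. On failure, the mark is still queued after slot $t+D$. Let $s<t$ be the last time the queue was empty. Then $I=(s,t+D]$ satisfies $N(I)\ge|I|+1$.

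For a fixed $I$ and a page $q\ne p$, write $x_q(I)=k+f$ as before. Then $\mathbb E\beta^{N_q(I)}=\beta^k(1+\delta f)\le e^{\delta x_q(I)}$. Also $\beta^{N_p(I)}\le\beta e^{\delta x_p(I)}$. Since $\sum_qx_q(I)\le(1-\delta)|I|$, Markov's inequality gives
$$\Pr[N(I)\ge|I|+1]\le\theta^{|I|}.$$
Summing over the possible lengths $|I|>D$ proves the claim.

Given a direction that is not good, the mark still wins its own slot with probability at least $1-1/e$. Hence it is broadcast in $W_\rho$ with probability at least

- $1-\frac1e$ in all cases;
- $1-\frac1{2e}-\delta$ if $W_\rho$ meets several blocks, since then $|W_\rho|\ge2D$ and some direction is good;
- $1-\delta$ if $t$ lies in an inner block, since then both directions are good.

Now average over $\alpha_p$. A union bound gives $x_p(W_\rho\cap B)\ge(1-\delta)z_{\rho,B}$. So $W_\rho$ contains a mark for $p$ with probability $P\ge(1-\delta)z_\rho$, and the inner blocks contain one with probability $P'\ge(1-\delta)c$.

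Thus $\rho$ is served with probability at least $(1-\frac1e)P$ if $W_\rho$ lies in one block, and at least $(1-\frac1{2e}-\delta)P+\frac1{2e}P'$ otherwise. In both cases this is at least
$$\big(1-\tfrac1e\big)u+\big(1-\tfrac1{2e}\big)a+c-2\delta z_\rho.\tag{6}$$

**Mixing.** Use A with probability $0.42$ and B with probability $0.58$. In this mixture of (5) and (6), the coefficients of $u$, $a$ and $c$ all exceed $0.786$, and the error term is at most $2\delta z_\rho$. The expected profit is therefore at least $(0.786-2\delta)(1-\delta)>0.78$ times the optimum. ∎
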